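\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\La}{\Lambda}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\diag}{\mathrm{diag}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

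\begin{document}
\title{A converse theorem for Selmer companions over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazur and Rubin showed that a suitable congruence between two elliptic curves makes the $n$-Selmer groups of all their quadratic twists isomorphic. Jha, Majumdar and Shekhar did the same for modular forms. Both papers ask for the converse. We prove it for every odd $n$ over every global function field whose constant field has order prime to $6n$ and larger than a bound depending only on $n$. For elliptic curves we obtain a necessary and sufficient condition for being Selmer companions, and deduce that a curve has finitely many companions up to isogeny. The main step shows that the orders of the Selmer groups of the twists of a tame Galois module $M$ of odd order determine $M\oplus M^*$.
\end{abstract}
\maketitle

\section*{Introduction}
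How much of an elliptic curve can be recovered from the Selmer groups of its quadratic twists? Mazur and Rubin made this question precise as follows.

\begin{defn}[\cite{mr}]
Elliptic curves $E_1,E_2$ over a global field $K$ are \emph{$n$-Selmer companions} if $\Sel_n(E_1^\chi/K)\cong\Sel_n(E_2^\chi/K)$, as abstract groups, for all $\chi:G_K\to\{\pm1\}$.
\end{defn}

At a place of potentially multiplicative reduction, the Tate parametrization maps $\mu_n$ onto a subgroup of $E[n]$, called the \emph{canonical subgroup}. Over a number field, \cite[Theorem 3.1]{mr} produces companions from congruences that respect these places and subgroups and satisfy a further condition above $n$. Mazur and Rubin pose the problem of finding necessary and sufficient conditions, and they expect a curve to have only finitely many companions. They also conjecture that $E_1[n]\cong E_2[n]$ as soon as the Selmer groups agree up to a bounded error \cite[Conjecture 7.14 of the arXiv version]{mr}. Jha, Majumdar and Shekhar \cite{jms} extended the sufficient conditions to the Bloch--Kato $\pi^r$-Selmer groups of modular forms at odd primes, and asked whether companion forms are congruent modulo $\pi^r$.

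Yu \cite{yu} proved the conjecture for $n=2$. Abhishek, Jha and Shekhar \cite{ajs} have an analogue for modular forms at a prime above $2$. Kim \cite{kim} and Chiu \cite{chiu} study variants with twists of order $p$ and with all finite extensions. Quadratic twisting leaves $E[2]$ unchanged, so it moves the $2$-Selmer group only through local conditions. For odd $n$ it changes the Galois module itself, and we know of no earlier proof of the converse over any global field.

Our result for elliptic curves settles the converse, the classification and the finiteness over function fields with large constant field.

\begin{theorem}\label{intro}
For every odd $n>1$ there is a number $q_1(n)$ with the following property. Let $K$ be a global function field with constant field $\F_q$, where $(q,6n)=1$ and $q>q_1(n)$. For elliptic curves $E_1,E_2$ over $K$ the following are equivalent.
\begin{enumerate}
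\item $E_1$ and $E_2$ are $n$-Selmer companions.
\item $E_1$ and $E_2$ have the same places of potentially multiplicative reduction, and there is a $G_K$-isomorphism $E_1[n]\to E_2[n]$ that matches the canonical subgroups at all these places.
\end{enumerate}
In particular, companions have the same conductor, and the companions of a given curve fall into finitely many isogeny classes.
\end{theorem}

The bound $q_1(n)$ depends neither on the curves nor on the genus of $K$. There is no hypothesis on Galois images or reduction types. The congruence in (2) comes from a theorem on arbitrary tame Galois modules of odd order (Theorem \ref{main}), which also answers the function field form of the question of \cite{jms} (Corollary \ref{forms}).

\begin{rem}
Theorem \ref{main} still gives $E_1[n]\cong E_2[n]$ if the Selmer groups agree only up to kernels and cokernels of order at most $c$, but then $q$ must be large in terms of $n$ and $c$. We do not prove the bounded error statement for a fixed $q$ and all $c$. Small constant fields and number fields also remain open.
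\end{rem}

The proof has two parts. The order of a Selmer group is, up to a constant, the number of fixed points of a Frobenius element in a finite monodromy group. We first show that a polynomial identity between these orders, if it holds for all twists, holds for \emph{every} element in the Frobenius coset of that group. This uses the point counting method of Ellenberg, Venkatesh and Westerland \cite{evw} and a theorem of Landesman and Levy \cite{ll1,ll2} on Hurwitz spaces of the disc. Big monodromy and Selmer moments for the twists of a single abelian variety, with geometrically irreducible torsion, were obtained in \cite{hall,el,ll2}. We do not need to determine either the monodromy group or the moments.

Second, we write down enough elements of the coset. By letting branch points collide in threes, we find elements whose fixed points count the homomorphisms from an arbitrary Galois module into $M\oplus M^*$. A counting argument of Lov\'asz \cite{lov} then recovers the module. Carrying two branch points around a place of multiplicative reduction makes the same count detect the canonical subgroup.

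Section \ref{prelim} puts the Selmer groups into a family. Section \ref{hur} proves the topological statement needed for counting points. The two parts of the argument are carried out in \S\ref{mon}, the main theorems are deduced in \S\ref{comp}, and \S\ref{exam} gives examples.

\section{Preliminaries}\label{prelim}
\subsection{Notation and set up}
Let $n>1$ be odd, $\La=\Z/n\Z$ and $(q,2n)=1$. Let $X$ be a smooth projective geometrically connected curve over $\F_q$ with function field $K$, and put $\bar X=X_{\bar\F_q}$. A \emph{module} is a finite $\La[G_K]$-module that is tamely ramified at every place. We write $M^\chi=M\otimes\chi$ and $M^*=\mathrm{Hom}(M,\mu_n)$. The cyclotomic character modulo $n$ is $\omega$, and $I_v$ is the inertia group at $v$.

Fix a finite set $S$ of at least three places, outside which the modules under discussion are unramified, and put $U=X\setminus S$. Let $\cX$ be the set of quadratic characters that split at every place of $S$ and ramify somewhere. The branch divisor of $\chi\in\cX$ is denoted by $D$.

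\subsection{Definition of the Selmer groups}
\begin{defn}
\emph{Local conditions} on $M$ are subgroups $\cL_v\subset H^1(K_v,M)$ for $v\in S$. For $\chi\in\cX$ put
\[
\Sel(M^\chi)=\{\xi\in H^1(U\setminus D,M^\chi):\xi_v\in\cL_v\text{ for all }v\in S\}.
\]
We call $v\in S$ a \emph{Tate place} if we are given a $G_{K_v}$-submodule $C_v\subset M$ such that $G_{K_v}$ acts by $\omega$ on $C_v$ and trivially on $M/C_v$, and $\cL_v$ is the image of $H^1(K_v,C_v)$.
\end{defn}

At $v\in D$ inertia acts on $M^\chi$ through $-1$, so all local cohomology vanishes. Hence the classical and the Bloch--Kato Selmer groups are of this form. A place of split multiplicative reduction is a Tate place of $E[n]$, with $C_v$ the canonical subgroup.

Fix a set $T$ of Tate places, possibly empty. Define a complex $\cP$ of $\La$-sheaves on $X$ by gluing $M$ on $U$ to the following morphisms $\cP_v\to R\Gamma(I_v,M)$ of complexes on the closed points $v\in S$. For $v\in T$ take $\cP_v=R\Gamma(I_v,C_v)$. For $v\notin T$ take $\cP_v=\La^a[-1]$, with the morphism given by $a$ generators of $\cL_v$. In both cases $H^1(v,\cP_v)$ has image $\cL_v$ in $H^1(K_v,M)$.

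Let $\cK_\chi$ be the minus part of the direct image of $\La$ from the double cover defined by $\chi$. Put $V_\chi=H^1(\bar X,\cP\otimes\cK_\chi)$.

\begin{lemma}\label{fixed}
We have $|V_\chi|=O(|M|^{\deg D})$. There is a positive integer $\kappa$, independent of $\chi\in\cX$, such that Frobenius has $\kappa\,|\Sel(M^\chi)|$ fixed points on $V_\chi$.
\end{lemma}
\begin{proof}
The first claim follows from the Euler characteristic formula for tame sheaves. The group $H^0(\bar X,\cP\otimes\cK_\chi)$ embeds in the geometric invariants of $M^\chi$, which vanish. So the fixed points form the group $H^1(X,\cP\otimes\cK_\chi)$. Gluing gives an exact sequence
\begin{multline*}
0\to\bigoplus_{v\in S}\frac{H^0(K_v,M)}{H^0(v,\cP_v)}\to H^1(X,\cP\otimes\cK_\chi)\\
\to H^1(U\setminus D,M^\chi)\oplus\bigoplus_{v\in S}H^1(v,\cP_v)\to\bigoplus_{v\in S}H^1(K_v,M).
\end{multline*}
The kernel of the last map surjects onto $\Sel(M^\chi)$, with a kernel independent of $\chi$.
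\end{proof}

\subsection{The family of twists}\label{family}
Let $W=W(\F_q)$, let $L$ be its fraction field, and fix an embedding $\bar L\hookrightarrow\C$. Lift $(X,S)$ to $W$. Tame covers lift uniquely, both on $U$ and on punctured henselian neighbourhoods of $S$ \cite[XIII]{sga1}. So do complexes on $S$ with locally constant cohomology. Thus $M$, the $C_v$ and $\cP$ lift, and we keep their names.

Let $\Conf_b$ be the $W$-scheme of reduced effective divisors of degree $b$ on $U$. For even $b>0$, let $\cT_b$ classify double covers of $X$ branched along such a divisor, together with a section over $S$. These objects have no automorphisms, and $\cT_b\to\Conf_b$ is finite \'etale. Every point of $\cT_b(\F_q)$ gives a character in $\cX$. By tameness the groups $V_\chi$ are the stalks of a locally constant sheaf on $\cT_b$. Its total space $V_b$ is a finite \'etale cover of $\Conf_b$. Direct sums of complexes $\cP$ correspond to fibre products over $\cT_b$.

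Over the strict henselization of $W$, the ordered configuration space is the complement of a relative normal crossings divisor in a smooth proper scheme. Indeed, one may take a fibre of $\overline{\mathcal M}_{g,f+b}\to\overline{\mathcal M}_{g,f}$, where $g$ is the genus and $f=\deg S$. Its \'etale covers are tame because $L$ has characteristic zero. Consequently a $\Q_\ell$-local system with finite monodromy on $\Conf_b$, for $\ell\nmid q$, has the same cohomology over $\bar\F_q$ as over $\C$ (\cite[XIII]{sga1}; compare \cite[Proposition 7.7]{evw}). In particular the two geometric monodromy groups coincide.

\section{Hurwitz spaces of a punctured curve}\label{hur}
Let $\Sigma$ be the compact surface with boundary whose interior is $U(\C)$. Mark one point on each boundary circle, and call one of them $*$. For a set $D$ of $b$ interior points, let $\Pi_D$ be the fundamental groupoid of $\Sigma\setminus D$ on the marked points. The local system $M$ gives a homomorphism $\Pi_D\to\Aut(M)$.

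The group $\mathcal G=M\rtimes(\Aut(M)\times\{\pm1\})$ acts on $M$ by affine maps. The element $s_x=(2x,1,-1)$ acts as $y\mapsto2x-y$. Let $Y_b\to\Conf_b(\C)$ be the covering whose fibre at $D$ consists of the lifts $\Pi_D\to\mathcal G$ that send every meridian of $D$ to some $s_x$. We call $x$ the \emph{colour} of that meridian.

\begin{theorem}\label{vanish}
There is $\varepsilon>0$, depending only on $|M|$, such that for large $b$ the map from each component of $Y_b$ to $\Conf_b(\C)$ is an isomorphism on rational cohomology in degrees at most $\varepsilon b$.
\end{theorem}

Landesman and Levy prove theorems of this kind for their bijective Hurwitz modules \cite{ll2}. We deduce the form we need, with markings on all boundary circles, from their theorem for the disc. The deduction uses a sum of squares in the manner of Garland \cite{gar}.

The generators of the braid group $\Br_k$ act on $M^k$ by $(x,y)\mapsto(2x-y,x)$ on adjacent entries. Each has order dividing $n$. As $n$ is odd, the nonempty subsets of $M$ closed under $(x,y)\mapsto2x-y$ are the cosets $c$ of subgroups, and each is a rack with one component. A tuple \emph{generates} the smallest coset containing it.

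\begin{theorem}[{\cite[Theorem 1.4.2]{ll1}, \cite[Theorem 1.4.6]{ll2}}]\label{disc}
There are constants $I,I'$, depending only on $|c|$, such that for $k>Ii+I'$ the inclusion in $\Br_k$ of the stabilizer of a tuple generating $c$ is an isomorphism on $H_i(-,\Q)$.
\end{theorem}

\begin{lemma}\label{cancel}
There is $k_0$ such that, for $k\geq k_0$, every coset $c\subset M$ and every $x\in c$, adjoining $x$ at either end is a bijection from the orbits of $k$-tuples generating $c$ to the orbits of $(k+1)$-tuples generating $c$.
\end{lemma}
\begin{proof}
The map is onto for large $k$ by \cite[Proposition 3.4]{evw}, applied to the group generated by the $s_y$ with $y\in c$. The number of orbits is therefore eventually non-increasing, hence eventually constant.
\end{proof}

Cut $\Sigma$ into a disc $\Delta$ along disjoint oriented arcs $\alpha_1<\dots<\alpha_r$ that avoid the marked points. Call a point of $D$ \emph{free} if it is on no arc. Number the other points, first by arc and then along each arc.

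A \emph{state of degree $d$} is a component of the locus in $Y_b$ where exactly $d$ points are on the arcs. Its \emph{coset} is the set of colours of the meridians of free points, drawn from $*$ inside $\Delta$. Pushing the $i$th point off its arc, to one side or the other, defines maps $\partial_i^\pm$ on states. They lower the degree by one and can only enlarge the coset. Let $\cC^d$ be the space of real functions on states of degree $d$, with differential
\[
\delta=\sum_{i=1}^{d+1}(-1)^i\nabla_i,\qquad\nabla_iv=v\circ\partial_i^+-v\circ\partial_i^-.
\]
Let $N_d$ be the number of ways to write $d$ as an ordered sum of $r$ non-negative integers.

\begin{lemma}\label{row}
If $b-d-1\geq k_0$, then $\dim H^d(\cC)\leq N_d\,|\pi_0(Y_b)|$.
\end{lemma}
\begin{proof}
Filter $\cC$ by the size of the coset. The associated graded complex is $\bigoplus_c\cC_c$, where $\cC_c$ consists of functions on states with coset $c$. In $\cC_c$ a term $v(\partial_i^\pm s)$ is read as zero if the coset grows. It suffices to bound $\sum_c\dim H^d(\cC_c)$.

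\medskip
\noindent\underline{Step 1}: \emph{harmonic cochains are killed by every $\nabla_i$.}
In this step all states have coset $c$. Fix a state $u$, a position for a new point on an arc, and a side. Choose free generators of $\Pi_D$ that begin with the meridians of the free points of $u$. The first meridian belongs to the point to be moved and follows the edge of $\Delta$. The remaining generators avoid a disc containing the free points. Then $u$ consists of a braid orbit of colour tuples and the values of the remaining generators. By Lemma \ref{cancel} it has exactly $|c|$ preimages under the chosen face map, indexed by the first colour.

Now fix two new points, and reach them by following the edge of $\Delta$ from $*$ in opposite directions. Their colours are then the first and last of the tuple. By Lemma \ref{cancel} the preimages of $u$ under the double face map are indexed by $c\times c$. They therefore correspond bijectively to pairs of preimages under the two single face maps.

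Give each state of degree $d$ the weight $|c|^{-d}$. The adjoint of pullback along a face map is then averaging over its fibres. Let $\nabla_{i,\alpha}v$ be the part of $\nabla_iv$ supported on states whose $i$th point is on $\alpha$. For $v\in\cC_c^d$ and $i<j$, the bijection gives
\[
\langle\nabla_{i,\alpha}v,\nabla_{j,\alpha'}v\rangle=\langle\nabla_{j-1,\alpha'}^*v,\nabla_{i,\alpha}^*v\rangle\qquad(\alpha\leq\alpha').
\]
If $\alpha>\alpha'$, the left side is zero, and so is the right side unless $j=i+1$.

Expand $\|\delta v\|^2+\|\delta^*v\|^2$. The cross terms of the first summand with $j>i+1$, or with $j=i+1$ and $\alpha<\alpha'$, cancel all the cross terms of the second. What remains is
\begin{align*}
\|\delta v\|^2+\|\delta^*v\|^2
&=\sum_\alpha\Big(\sum_{i=1}^{d+1}\|\nabla_{i,\alpha}v\|^2-\sum_{i=1}^d\langle\nabla_{i,\alpha}v,\nabla_{i+1,\alpha}v\rangle\Big)\\
&=\frac12\sum_\alpha\sum_{i=0}^{d+1}\|\nabla_{i,\alpha}v-\nabla_{i+1,\alpha}v\|^2,
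\end{align*}
where $\nabla_{0,\alpha}=\nabla_{d+2,\alpha}=0$. Hence every class in $H^d(\cC_c)$ has a representative $v$ with $\nabla_iv=0$ for all $i$.

\medskip
\noindent\underline{Step 2}: \emph{counting the solutions of $\nabla_iv=0$.}
These equations do not mix the $N_d$ distributions of points among the arcs. Fix one distribution, given by a set $P$ of $d$ points, and put $k=b-d$. Call the components of $\bigcup\alpha_j\setminus P$ \emph{gaps}.

The braid group $G$ of $k$ points in $\Sigma\setminus P$ is generated by $\Br_k$ and, for each gap $\lambda$, an element $g_\lambda$ that takes one free point through $\lambda$. Take $g_\lambda$ inside an annulus consisting of a disc at $*$ that contains the free points and a band through $\lambda$. Let $h_\lambda$ be the monodromy from $*$ around the hole of this annulus, along a loop unaffected by $\Br_k$. Then $g_\lambda$ replaces the colour $x$ of the moving point by $h_\lambda(x)$ and keeps the other colours.

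Regard a solution $v$ as a $\Br_k$-invariant function on a fibre of $Y_b$, supported where the coset is $c$. The equations say that $v(g_\lambda y)=v(y)$ whenever the $k-1$ stationary points generate $c$. Suppose that $v(y)\neq0$. By Lemma \ref{cancel} we can give the moving point any colour in $c$ while the others generate $c$. Hence $h_\lambda(c)=c$ for every $\lambda$. So $c$ is the set of colours of all meridians of free points in $\pi_1(\Sigma\setminus D,*)$. This set depends only on the orbit $Gy$. Thus each orbit contributes for at most one $c$, and all free colours along that orbit lie in $c$.

We claim that $v(y')=v(y)$ for every $y'\in Gy$ with coset $c$. Add near $*$ some stationary points whose colours generate $c$. By Lemma \ref{cancel} this is a bijection on states with coset $c$, in degrees $d$ and $d+1$, and it is compatible with the face maps. So $v$ corresponds to a solution for the larger number of points. The equations for that solution apply at every step of a path from $y$ to $y'$, which proves the claim. The total dimension of the solutions, summed over $c$, is therefore at most the number of $G$-orbits.

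Finally, $\pi_1(\Conf_b(\C))$ is generated by $G$ and by half twists exchanging a free point with a point of $P$. Such a half twist acts with odd order, and its square lies in $G$. Hence the number of $G$-orbits is $|\pi_0(Y_b)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanish}]
Write the direct image of $\mathbb R$ from $Y_b$ as $\rho_0\oplus\rho$, where $\rho_0$ is constant of rank $|\pi_0(Y_b)|$ and $\rho$ has no invariants. We must show that $\rho$ has no cohomology in low degrees.

Stratify $\Conf_b(\C)$ by the number $d$ of points on the arcs. There are $N_d$ strata of codimension $d$. Each is a $K(\Br_{b-d},1)$, and its normal bundle is trivialized by the numbering. Consider the resulting spectral sequence for $\rho_0\oplus\rho$. By Theorem \ref{disc}, in the range $b-d>Ii+I'$ we have
\[
E_1^{d,i}=\cC^d\otimes H^i(\Br_{b-d},\mathbb R).
\]
Adding a point induces isomorphisms on $H^i(\Br_k,\mathbb R)$ for $k\geq2$, so the differential is $\delta\otimes1$.

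On the summand of $\cC$ belonging to $\rho_0$ we have $\delta=0$. This summand already contributes $N_d|\pi_0(Y_b)|$ to $\dim H^d(\cC)$. By Lemma \ref{row} the summand belonging to $\rho$ is exact in degree $d$. Thus $E_2^{d,i}(\rho)=0$ for $d+i\leq b/(2I+2)$ once $b$ is large.
\end{proof}

\section{From quadratic twists to monodromy}\label{mon}
\subsection{Identities on the Frobenius coset}
\begin{lemma}\label{count}
Let $t_b$ be the number of components of $V_{b,\bar\F_q}$ fixed by Frobenius. If $q$ exceeds a bound depending only on $|M|$, then
\[
\frac{|V_b(\F_q)|}{|\Conf_b(\F_q)|}-t_b\longrightarrow0\qquad(b\to\infty,\ b\text{ even}).
\]
\end{lemma}
\begin{proof}
A point of $V_b(\C)$ consists of a point of $\cT_b(\C)$ and an $M^\chi$-torsor on $\Sigma\setminus D$ with boundary data. On a circle above $v\notin T$, these data are a vector in $\La^a$ and an isomorphism with a fixed torsor depending on that vector. On a circle above $v\in T$, they are a trivialization of the associated $M/C_v$-torsor. Choosing compatible points of the torsor above the marked points exhibits $V_b(\C)$ as a quotient of a disjoint union of components of $Y_b$. So Theorem \ref{vanish} holds for $V_b(\C)$ too.

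Split the direct image of $\Q_\ell$ from $V_b$ to $\Conf_b$ into its geometrically constant part and a complement $\rho$. The first part contributes $t_b|\Conf_b(\F_q)|$ to the point count. By \S\ref{family} and Poincar\'e duality, $H^i_c(\Conf_{b,\bar\F_q},\rho)=0$ for $i\geq2b-\varepsilon b$.

The space $\Conf_b(\C)$ is stratified by at most $2^b(b+1)^r$ open cells: refine the strata of \S\ref{hur} by grouping the free points according to their first coordinate in $\Delta$. The rank of $\rho$ is $O(|M|^b)$. By the trace formula and \cite{del}, the contribution of $\rho$ is
\[
O\big((b+1)^r(2|M|)^bq^{b-\varepsilon b/2}\big).
\]
This is $o(q^b)$ if $q>(2|M|)^{2/\varepsilon}$. Finally $|\Conf_b(\F_q)|\gg q^b$ for large $b$, since its generating series is the quotient of zeta functions $Z_U(u)/Z_U(u^2)$.
\end{proof}

Now let $M_1,M_2$ be modules with local conditions, and let $T$ be a set of Tate places of both. We use subscripts $1,2$ for the associated objects. Let $Q$ be the monodromy group of $V_{1,b}\times_{\cT_b}V_{2,b}\to\Conf_b$. Let $Q_0$ be its geometric subgroup and $Q_1$ the coset of $Q_0$ containing the arithmetic Frobenius. For $g\in Q_1$ and a point $x$ of the fibre of $\cT_b$ fixed by $g$, put
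\[
S_i(g,x)=|(V_{i,x})^g|/\kappa_i.
\]

\begin{proposition}\label{transfer}
For every $m$ there is $q_0(m)$ with the following property. Suppose that $q>q_0(m)$, that $|M_1|,|M_2|\leq m$, and that the set
\[
\Theta=\{\,|\Sel(M_1^\chi)|/|\Sel(M_2^\chi)|:\chi\in\cX\,\}
\]
has at most $m$ elements. Then, for all large even $b$, we have $S_1(g,x)/S_2(g,x)\in\Theta$ for every pair $(g,x)$.
\end{proposition}
\begin{proof}
Put $F(y,z)=\prod_{\theta\in\Theta}(y-\theta z)^2$. Choose $q_0(m)$ so that Lemma \ref{count} applies to all modules of order at most $m^{2m}$. For each monomial $y^az^{a'}$ of $F$, apply that lemma to $\cP_1^{\oplus a}\oplus\cP_2^{\oplus a'}$. Burnside's lemma for the coset $Q_1$ gives
\[
t_b=\frac{\kappa_1^a\kappa_2^{a'}}{|Q_1|}\sum_{(g,x)}S_1(g,x)^aS_2(g,x)^{a'}.
\]
Hence $|Q_1|^{-1}\sum_{(g,x)}F(S_1,S_2)$ is a fixed rational linear combination of the integers $t_b$. Its denominator is bounded independently of $b$.

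By Lemma \ref{fixed}, the same combination of the point counts is the sum of $F(|\Sel(M_1^\chi)|,|\Sel(M_2^\chi)|)$ over $\cT_b(\F_q)$, which is zero. So the combination of the $t_b$ tends to zero, and therefore equals zero for large $b$. Since $F\geq0$, every term $F(S_1,S_2)$ vanishes.
\end{proof}

\subsection{Elements of the coset}
Let $\Gamma=\mathrm{Gal}(K(M_1,M_2,\mu_n)/K)$ and let $\Gamma_0$ be its geometric subgroup. Choose $\sigma\in\Gamma$ inducing the arithmetic Frobenius on the constants. Put $R=\La[\Gamma]$ and $R_0=\La[\Gamma_0]$. The rule $\gamma^*=\omega(\gamma)\gamma^{-1}$ defines an anti-involution of $R$. For a matrix $A$ over $R$, the conjugate transpose $A^*$ acting on a power of $M$ is adjoint to $A$ acting on the same power of $M^*$.

For a finite set $J$, let $\mathrm E_J(R_0)$ be the group generated by the elementary matrices. We use Whitehead's lemma: $\diag(B,B^{-1})$ is a product of elementary matrices for every invertible $B$. If $T\subset J$ and $A\in\GL_J(R)$, put
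\[
\nu(A,M)=\#\{e\in M^J:Ae=e,\ e_v\in C_v\text{ for all }v\in T\}.
\]
Define $\nu(A,M^*)$ in the same way, using the annihilators $C_v^\perp$.

To regard $C_v$ as a subgroup of $M$ we need a decomposition group. Fix a geometric component of the $\Gamma$-cover of $X$ and, for each $v\in T$, a geometric point of it above $v$. We use these choices for both modules, and write $s(v)$ for the image of the chosen point in $X$.

\begin{proposition}\label{realize}
Under the hypotheses of Proposition \ref{transfer}, there are arbitrarily large finite sets $J\supset T$, each with an element $\gamma\in\Gamma$ and a constant $\kappa_J>0$, such that
\[
\kappa_J\,\frac{\nu(A,M_1)\,\nu(A,M_1^*)}{\nu(A,M_2)\,\nu(A,M_2^*)}\in\Theta
\quad\text{for all }A\in\mathrm E_J(R_0)\,\diag(\sigma,\dots,\sigma,\gamma).
\]
Here the last index is not in $T$.
\end{proposition}
\begin{proof}
We construct pairs $(g,x)$ in characteristic zero. Let $M$ denote either module. No choice below depends on which.

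\medskip
\noindent\underline{Step 1}: \emph{a degenerating twist.}
Choose a large finite set $Z$ of closed points of $U_L$. Let $J$ be the set of geometric points of $Z\cup T$, and identify $v\in T$ with $s(v)\in J$. Let $t$ be a function on $X_L$ with a simple zero at each point of $S\cup Z$, and let $\mathcal O$ be the henselization of $L[\eta]$ at $\eta=0$. Put
\[
p_z=\prod_{c=0,\pm1}(c\eta^2-t)\quad(z\in Z),\qquad
p_z=\prod_{c=0,\pm1}(\eta^2+c\eta^4-t)\quad(z\in T),
\]
and $p_z=1$ for $z\in S\setminus T$.

Take a divisor $D'$ of large degree $b/2$ away from $S\cup Z$. By Riemann--Roch and Bertini, $\mathcal O_X(2D')$ has a section over $\mathcal O$ that is congruent to $p_z$ modulo $tp_z$ near each $z\in S\cup Z$, and whose reduction modulo $\eta$ has only simple zeros elsewhere. Its values on $S$ are nonzero squares. Its square root therefore defines a point $x$ of $\cT_b$ over $\mathrm{Frac}\,\mathcal O$. We take $b$ large enough for Proposition \ref{transfer}.

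Choose an element $\phi$ of the absolute Galois group of $\mathrm{Frac}\,\mathcal O$ that induces Frobenius on $L^{\mathrm{ur}}$. It gives an element of $Q_1$ fixing $x$. Write $V$ and $\cK$ for $V_\chi$ and $\cK_\chi$ at $x$.

\medskip
\noindent\underline{Step 2}: \emph{the action of $\phi$.}
Blow up to separate the branch points from each other and from $S$. The geometric special fibre consists of $X$, a line $P_j$ with three branch points for each $j\in J$, and a line $P'_s$ for each geometric point $s$ of $T$. The line $P'_s$ contains $s$ and joins $X$ to $P_s$. For small complex $\eta$, the line $P_j$ corresponds to a disc $\Delta_j\subset U(\C)$ containing three branch points. The line $P'_s$ corresponds to a disc about $s$ with $\Delta_s$ removed.

The monodromy of $M\otimes\cK$ around each node is $-1$ times a unipotent map, so the corresponding annulus has no cohomology. Thus the nearby cycles of $\cP\otimes\cK$ vanish at the nodes, and
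\begin{equation}\label{split}
V=V_X\oplus\bigoplus_{j\in J}V_j\oplus\bigoplus_s\Phi_s,
\end{equation}
with summands belonging to $X$, $P_j$ and $P'_s$. The element $\phi$ permutes the summands as it permutes the components. By the comparison theorem \cite[XIV]{sga7}, \eqref{split} is also the decomposition obtained by restricting to the pieces of the complex surface.

The nearby cycles of $M$ are geometrically constant on $P_j$ minus its node. So $V_j=H_j\otimes M(\Delta_j)$, where $H_j=H^1(\Delta_j,\cK)$ is free of rank two, and $\phi$ respects these tensor products. Identify $M(\Delta_j)$ with $M$ by choosing a sheet of the $\Gamma$-cover over $\Delta_j$, in the fixed geometric component. For $j=s(v)$ take a sheet next to the chosen point. Then $\phi$ maps the $j$th copy of $M$ to the $\phi(j)$th by some $\gamma_j\in\Gamma_0\sigma$.

If $x_1,x_2,x_3$ are the colours in $\Delta_j$, then
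\[
e_j=x_1-x_2,\qquad f_j=x_2-x_3
\]
are coordinates on $V_j$, and likewise on $H_j$. The cup product on $H=\bigoplus H_j$ is a unit multiple of $\sum e_j\wedge f_j$. It takes values in $\La(-1)$, so $\phi$ acts on $H$ as a similitude with multiplier $q^{-1}$.

Let $s$ lie above $v\in T$, and write $C\subset M$ for the subgroup given by $C_v$ at $s$. An element of $\Phi_s$ is a torsor whose quotient by $C$ is trivialized around $s$. Choose a point of the torsor lifting this trivialization. The monodromy around $s$ is then
\[
h:y\mapsto\tau y+a\qquad(a\in C),
\]
where $\tau$ is trivial on $C$ and on $M/C$. The monodromy around $\Delta_s$ is $s_z$ for some $z\in M$. Changing the lift changes $z$ by an element of $C$. So $(a,z)$ identifies $\Phi_s$ with $C\oplus M/C$.

Both coordinates are canonical. The first is the map to $\mathcal H^1(\cP)_s=C(-1)$. The second is, up to a fixed unit, the map to the cohomology of $P'_s$ with coefficients in $(M/C)\otimes\cK$, extended by zero at $s$. The coboundary map identifies that cohomology with the stalk $M/C$, because $\cK$ has no cohomology on $P'_s$. Both $C_v(-1)$ and $M/C_v$ are trivial $G_{K_v}$-modules. Therefore $\phi$ permutes the $\Phi_s$ above $v$ cyclically, and $\phi^{\deg v}$ is the identity on them.

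\medskip
\noindent\underline{Step 3}: \emph{braids in a disc.}
For $A\in\GL_J(R)$, let $\hat A$ act on $\bigoplus V_j=M^J\oplus M^J$ by
\[
(e,f)\mapsto(Ae,(A^*)^{-1}f).
\]
Choose a disc in $U(\C)$ containing all the $\Delta_j$ and an odd number of branch points, over which the chosen sheets join into one sheet. It can be obtained from any disc with the first two properties, by an ambient isotopy that carries each $\Delta_j$ around a suitable loop.

Braids in this disc fix $x$. They realize every symplectic automorphism of its cohomology with coefficients in $\cK$, because the integral monodromy group contains the level two congruence subgroup \cite{ac}. The boundary of the disc has no cohomology with coefficients in $M\otimes\cK$. So for every $w\in\Sp(H)$ some braid acts as $w\otimes1$ on $\bigoplus V_j$ and trivially on the other summands of \eqref{split}.

Changing the sheets conjugates these operators by $\diag(\delta_j)$, with arbitrary $\delta_j\in\Gamma_0$. We thus obtain $\hat A$ for every elementary matrix with off-diagonal entry in $\Gamma_0$, and hence for all $A\in\mathrm E_J(R_0)$.

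Choose $w$ so that $w\phi$ acts on $H$ by $(e,f)\mapsto(e,q^{-1}f)$. As $\omega(\gamma_j)=q$, the element $(w\otimes1)\phi$ acts on $\bigoplus V_j$ as $\hat A$ with $A=\diag(\gamma_j)$. By Whitehead's lemma,
\[
\mathrm E_J(R_0)\,\diag(\gamma_j)=\mathrm E_J(R_0)\,\diag(\sigma,\dots,\sigma,\gamma)
\]
for some $\gamma$. So for every $A$ in this set there is $g_A\in Q_1$ that fixes $x$, acts as $\hat A$ on $\bigoplus V_j$, and acts as $\phi$ on the other summands.

\medskip
\noindent\underline{Step 4}: \emph{braids around a Tate place.}
Let $v\in T$ and $s=s(v)$. Let $\beta_v$ be the braid that carries the first two branch points of $\Delta_s$ around $s$. Precisely, it is the Dehn twist about a curve enclosing $s$ and these two points, composed with the inverse twist about a small circle around $s$. It fixes $x$ and acts only on $V_s\oplus\Phi_s$.

Put the base point on the small circle. Then $\beta_v$ fixes $h$, conjugates $s_{x_1}$ and $s_{x_2}$ by $h^{-1}$, and conjugates $s_{x_3}$ by $s_{x_1}s_{x_2}$. On colours this is
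\[
(x_1,x_2,x_3)\mapsto(h^{-1}x_1,\,h^{-1}x_2,\,x_3+2e),\qquad e=x_1-x_2.
\]
Since $z=x_1-x_2+x_3$, it fixes $a$ and acts on the other coordinates by
\begin{equation}\label{push}
\begin{gathered}
z\mapsto z+2e\pmod{C_v},\qquad e\mapsto\tau^{-1}e,\\
f\mapsto f-a-2e+(\tau^{-1}-1)(z-e+f).
\end{gathered}
\end{equation}

\medskip
\noindent\underline{Step 5}: \emph{the fixed points of $g=(\prod_{v\in T}\beta_v)g_A$.}
Apart from its component in $V_X^\phi$, a fixed vector is determined by $e,f\in M^J$ and the coordinates $(a_v,z_v)$ at the points $s(v)$. Put $\mathbf C=\bigoplus_{v\in T}C_v\subset M^J$.

By \eqref{push}, the equation for $z_v$ says that $(Ae)_v\in C_v$, and it leaves $z_v$ free. As $\tau$ fixes $C_v$, the equation for $e$ then says that $Ae=e$. The equation for $f$ can be solved for $(a_v)$ if and only if $f-(A^*)^{-1}f\in\mathbf C$, and the solution is unique.

The number of such $f$ is the order of the kernel of $A^*-1:M^J\to M^J/\mathbf C$. This is $|\mathbf C|$ times the order of the cokernel, which by duality is $\nu(A,M^*)$. Hence
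\[
|V^g|=|V_X^\phi|\,|M|^{|T|}\,\nu(A,M)\,\nu(A,M^*).
\]
The first two factors do not depend on $A$. Proposition \ref{transfer} now gives the result.
\end{proof}

\section{Selmer companions are congruent}\label{comp}
We need two algebraic lemmas. The first is a form of Higman's linearization trick. The second is the argument of Lov\'asz \cite{lov}.

\begin{lemma}\label{linear}
Let $F$ be an $a\times a$ matrix over $R$, let $o$ be the order of $\sigma$, and let $l\in\{2o,3o\}$. There is $B\in\GL_{la}(R_0)$ such that, for every $R$-module $N$, projection to the first $a$ coordinates identifies $\ker(B\sigma-1\mid N^{la})$ with $\ker(F\mid N^a)$.
\end{lemma}
\begin{proof}
Write $F=\sum_{j=1}^oF_j\sigma^j$ with $F_j$ over $R_0$. For $y_j\in N^a$ put
\[
B(y_0,\dots,y_{l-1})=\Big(y_{l-1}+\sum_{j=1}^oF_jy_{j-1},\ y_0,\dots,y_{l-2}\Big).
\]
This matrix is invertible. A vector is fixed by $B\sigma$ exactly when $y_j=\sigma^jy_0$ for all $j$ and $y_0=y_0+Fy_0$.
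\end{proof}

\begin{lemma}\label{lovasz}
Let $N_1,N_2$ be finite $R$-modules of the same order, with cyclic subgroups $C_{i,v}\subset N_i$ for $v\in T$. Suppose that for every square matrix $F$ over $R$ whose index set contains $T$, the number of vectors $y$ over $N_i$ with $Fy=0$ and $y_v\in C_{i,v}$ for $v\in T$ is independent of $i$. Then some isomorphism $N_1\to N_2$ maps each $C_{1,v}$ into $C_{2,v}$.
\end{lemma}
\begin{proof}
Let $N$ be a finite $R$-module with marked elements $(x_v)_{v\in T}$. Let $h_i(N)$ count the homomorphisms $N\to N_i$ that send each $x_v$ into $C_{i,v}$. Present $N$ with the $x_v$ among the generators, and pad the relation matrix with zero rows or columns until it is square. Each zero column multiplies the count by $|N_i|$. Hence $h_1(N)=h_2(N)$.

Let $h_i'$ count the injective homomorphisms among these. Then $h_i(N)=\sum_{N'\subset N}h_i'(N/N')$, so $h_1'=h_2'$ by induction on $|N|$. Now take $N=N_1$, with $x_v$ a generator of $C_{1,v}$.
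\end{proof}

\begin{theorem}\label{main}
Let $K$ be a global function field with constant field $\F_q$, where $q>q_0(m)$ is odd. Let $M_1,M_2$ be tamely ramified finite $G_K$-modules, of order at most $m$ and prime to $2q$, with arbitrary local conditions. If $|\Sel(M_1^\chi)|/|\Sel(M_2^\chi)|$ takes at most $m$ values for $\chi\in\cX$, then
\[
M_1\oplus M_1^*\cong M_2\oplus M_2^*.
\]
In particular, if both modules are self-dual, then $M_1\cong M_2$.
\end{theorem}
\begin{proof}
Take $T=\emptyset$ and $N_i=M_i\oplus M_i^*$. For an invertible matrix $A$ over $R$, put $\theta(A)=\nu(A,N_1)/\nu(A,N_2)$. This is multiplicative for block sums.

Let $B\in\GL_k(R_0)$, and let $t$ be a multiple of its order. The block sum of $t$ copies of $B$ is a product of elementary matrices, by Whitehead's lemma. So Proposition \ref{realize} applies to
\[
A=\diag(B\sigma,\dots,B\sigma,\sigma,\dots,\sigma,\gamma),
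\]
with $t$ blocks $B\sigma$, as long as $kt<|J|$. It shows that a constant multiple of $(\theta(B\sigma)\theta(\sigma)^{-k})^t$ lies in $\Theta$. For large $J$ there are more than $m$ choices of $t$. Hence $\theta(B\sigma)=\theta(\sigma)^k$.

By Lemma \ref{linear}, for every $a\times a$ matrix $F$ over $R$,
\[
\frac{|\ker(F\mid N_1^a)|}{|\ker(F\mid N_2^a)|}=\theta(\sigma)^{2oa}=\theta(\sigma)^{3oa}.
\]
So this ratio is $1$. Taking $F=0$ gives $|N_1|=|N_2|$, and Lemma \ref{lovasz} gives $N_1\cong N_2$. The last assertion follows from the Krull--Schmidt theorem.
\end{proof}

\begin{rem}
The dual cannot be omitted. If $M^*$ carries the dual local conditions, then $|\Sel(M^\chi)|/|\Sel((M^*)^\chi)|$ is constant on $\cX$ by Poitou--Tate duality.
\end{rem}

Let $p\nmid2q$ be a prime, and let $O$ be the ring of integers of a finite extension of $\Q_p$, with uniformizer $\pi$. Let $f$ be a cuspidal newform on $\GL_2(\mathbb A_K)$ with trivial central character. Drinfeld \cite{dr} attaches to $f$ a two-dimensional representation $V_f$ of $G_K$, which we normalize to have cyclotomic determinant. Suppose that it has a stable $O$-lattice $T_f$, and put $A_f=V_f/T_f$. Define Bloch--Kato Selmer groups by the conditions that \cite{jms} uses away from $p$.

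\begin{corollary}\label{forms}
Let $f_1,f_2$ be such forms with tamely ramified Galois representations, for instance forms of square-free level. Let $q>q_0(|O/\pi^r|^2)$ be odd. If the Bloch--Kato $\pi^r$-Selmer groups of $f_1\otimes\chi$ and $f_2\otimes\chi$ have the same order for every quadratic $\chi$, then $A_{f_1}[\pi^r]\cong A_{f_2}[\pi^r]$ as $G_K$-modules.
\end{corollary}
\begin{proof}
The determinant pairing makes $A_{f_i}[\pi^r]$ self-dual, so Theorem \ref{main} applies.
\end{proof}

For $O=\Z_p$ it follows that the Hecke eigenvalues away from the levels are congruent modulo $p^r$. In general one cannot ask for an $O$-linear isomorphism, because conjugating $f$ by a $\Z_p$-automorphism of $O$ does not change its Selmer groups.

\begin{proof}[Proof of Theorem \ref{intro}]
Take $q_1(n)=q_0(n^2)$. The modules $M_i=E_i[n]$ are self-dual, and they are tame because the characteristic is at least $5$.

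\medskip
\noindent\underline{(1) implies (2).}
Theorem \ref{main} gives $M_1\cong M_2$.

We next compare reduction types by parity. Let $p\mid n$. For all but finitely many $\chi$ we have $E_i^\chi(K)[p]=0$, and then $\Sel_p(E_i^\chi)=\Sel_n(E_i^\chi)[p]$. By the Cassels--Tate pairing, its dimension has the parity of the $p^\infty$-Selmer corank. By \cite{ty}, this is the parity of the analytic rank. So $E_1^\chi$ and $E_2^\chi$ have the same root number. The local root numbers agree wherever both $E_i$ have good reduction. By weak approximation, the ratio $w(E_1^\psi/K_v)/w(E_2^\psi/K_v)$ is therefore independent of the local quadratic character $\psi$, for every $v$.

For potentially good reduction, the local root number is unchanged by the unramified quadratic twist. For potentially multiplicative reduction, it is $-1$, $1$ or $\left(\frac{-1}{v}\right)$ according as the reduction is split, non-split or additive \cite[\S3]{cch}. Suppose that $E_1^\psi$ has split multiplicative reduction at $v$. The unramified twist shows that $E_2^\psi$ has multiplicative reduction. A ramified twist then shows that the ratio is $1$, so $E_2^\psi$ is split. By symmetry the curves have the same set $T$ of potentially multiplicative places. After twisting both by one global character, we may assume that both are split at all $v\in T$.

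Apply Proposition \ref{realize} with this $T$ and $\Theta=\{1\}$. The Weil pairing identifies $(M_i^*,C_{i,v}^\perp)$ with $(M_i,C_{i,v})$. Hence $\nu(A,M_1)/\nu(A,M_2)$ is independent of $A$. Fix $k$, take $J$ large, and let
\[
A=\diag(B\sigma,B^{-1}\sigma,\sigma,\dots,\sigma,\gamma),\qquad B\in\GL_k(R_0),
\]
with $T$ among the indices of the first block. The other blocks contribute equally for the two modules, since $M_1\cong M_2$. So $\nu(B\sigma,M_1)/\nu(B\sigma,M_2)$ is independent of $B$.

By Lemma \ref{linear}, the ratio of the two counts in Lemma \ref{lovasz} is then the same for all matrices $F$ of a given size. It is $1$ for the identity matrix. Lemma \ref{lovasz} now gives an isomorphism matching all the canonical subgroups.

\medskip
\noindent\underline{(2) implies (1).}
This follows the method of \cite{mr} and holds for all $q$ prime to $6n$. We may assume that $n$ is a power of a prime $p$. Condition (2) is preserved by twisting, so it suffices to show that the isomorphism matches the Kummer images at every place $v$. At a potentially multiplicative place the Kummer image is the image of $H^1(K_v,C_v)$, by the Tate parametrization and because $n$ is odd.

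At a potentially good place, inertia acts on the Tate module through a cyclic group of order $e\in\{1,2,3,4,6\}$. This group acts faithfully on $E_i[p]$, so $e$ is the same for both curves. If $e=1$, both Kummer images are the unramified subgroup. In general they have the order of $E_i(K_v)[n]$. For $e>1$ this group is trivial unless $p=e=3$.

In that remaining case $E_i(K_v^{\mathrm{ur}})[3^\infty]$ has order $3$, and we may suppose that it is defined over $K_v$. Then $H^1(K_v,M_i)$ has order $9$. The Kummer image has order $3$ and is ramified, because a point of order $3$ is not divisible by $n$ over $K_v^{\mathrm{ur}}$. So the Kummer image and the unramified subgroup are distinct isotropic lines in a non-degenerate quadratic plane over $\F_3$. Such a plane has only two isotropic lines, and the two Weil pairings agree up to a unit. Hence the Kummer images agree.

\medskip
Finally, assume (2). The Galois action on $C_v$ distinguishes multiplicative from additive reduction, and the curves have the same places of good reduction. So they have the same conductor. There are only finitely many isogeny classes of a given conductor. Indeed, up to Frobenius isogenies the $j$-invariant is constant or separable, and then Szpiro's inequality bounds its degree. For each $j$-invariant, only finitely many twists have good reduction outside a given finite set.
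\end{proof}

The Frobenius twists of a curve are all companions of it, so finiteness can hold only up to isogeny.

\section{Examples}\label{exam}
In these examples $p$ is an odd prime, and the constant field satisfies the hypotheses of Theorem \ref{intro} for $n=p$.

\begin{example}
Let $E_1,E_2$ be defined over $\F_q$. Their twists over $K$ always have equal root numbers, so parity cannot separate them. By Theorem \ref{intro} they are $p$-Selmer companions exactly when their Frobenius matrices are conjugate in $\GL_2(\F_p)$.
\end{example}

\begin{example}
Let $E_1\to E_2$ be an isogeny of degree $p$. Suppose that $E_1$ has split multiplicative reduction at a place $v$ with $p\nmid v(j(E_1))$. Then $v(j(E_2))=p\,v(j(E_1))$, so $E_2[p]$ is unramified at $v$ while $E_1[p]$ is not. The curves are therefore not $p$-Selmer companions, although all their twists have equal ranks and equal $L$-functions. Thus the Selmer groups detect more than the semisimplification of $E[p]$.
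\end{example}

\begin{example}
The condition on canonical subgroups does not follow from the rest of (2). Let $E_1$ be the Legendre curve over $\F_q(\lambda)$ and let $K=\F_q(\lambda)(E_1[p^2])$. Put $E_2=E_1/G$ for a subgroup $G$ of order $p$. Over $K$ the two curves have the same conductor and trivial Galois action on their $p$-torsion.

Every line in $E_1[p]$ is a canonical subgroup at some place of $K$, because the geometric monodromy group $\mathrm{SL}_2(\F_p)$ permutes the lines transitively. At every place where this line differs from $G$, the canonical subgroup of $E_2$ is the single line $E_1[p]/G$. No isomorphism can match these subgroups, so $E_1$ and $E_2$ are not $p$-Selmer companions over $K$.
\end{example}

\begin{thebibliography}{99}
\bibitem{ajs} Abhishek, S. Jha and S. Shekhar, \emph{2-Selmer companion modular forms}, arXiv:2506.23805.
\bibitem{ac} N. A'Campo, \emph{Tresses, monodromie et le groupe symplectique}, Comment. Math. Helv. 54 (1979).
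\bibitem{chiu} C.-H. Chiu, \emph{Strong Selmer companion elliptic curves}, J. Number Theory 217 (2020).
\bibitem{cch} B. Conrad, K. Conrad and H. Helfgott, \emph{Root numbers and ranks in positive characteristic}, Adv. Math. 198 (2005).
\bibitem{del} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).
\bibitem{sga7} P. Deligne and N. Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 II)}, Lecture Notes in Math. 340.
\bibitem{dr} V. Drinfeld, \emph{Langlands' conjecture for $\GL(2)$ over functional fields}, Proc. ICM Helsinki, 1978.
\bibitem{el} J. Ellenberg and A. Landesman, \emph{Homological stability for generalized Hurwitz spaces and Selmer groups in quadratic twist families over function fields}, arXiv:2310.16286.
\bibitem{evw} J. Ellenberg, A. Venkatesh and C. Westerland, \emph{Homological stability for Hurwitz spaces and the Cohen--Lenstra conjecture over function fields}, Ann. of Math. 183 (2016).
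\bibitem{gar} H. Garland, \emph{$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups}, Ann. of Math. 97 (1973).
\bibitem{sga1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224.
\bibitem{hall} C. Hall, \emph{Big symplectic or orthogonal monodromy modulo $\ell$}, Duke Math. J. 141 (2008).
\bibitem{jms} S. Jha, D. Majumdar and S. Shekhar, \emph{$p^r$-Selmer companion modular forms}, arXiv:1806.04944.
\bibitem{kim} M. Kim, \emph{$p$-twisted Selmer near-companion curves}, arXiv:2504.10896.
\bibitem{ll1} A. Landesman and I. Levy, \emph{Homological stability for Hurwitz spaces and applications}, arXiv:2503.03861.
\bibitem{ll2} A. Landesman and I. Levy, \emph{The stable homology of Hurwitz modules and applications}, arXiv:2510.02068.
\bibitem{lov} L. Lov\'asz, \emph{Operations with structures}, Acta Math. Acad. Sci. Hungar. 18 (1967).
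\bibitem{mr} B. Mazur and K. Rubin, \emph{Selmer companion curves}, Trans. Amer. Math. Soc. 367 (2015); arXiv:1203.0620.
\bibitem{ty} F. Trihan and S. Yasuda, \emph{The $\ell$-parity conjecture for abelian varieties over function fields of characteristic $p>0$}, Compos. Math. 150 (2014).
\bibitem{yu} M. Yu, \emph{2-Selmer near-companion curves}, arXiv:1610.01195.
\end{thebibliography}
\end{document}
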